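\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\large\bf Stability of elliptic points and KAM-tori\\ of generic reversible maps in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \em We prove that, in any dimension, all symmetric elliptic periodic orbits of a generic smooth reversible map are Lyapunov stable, even under permanently acting perturbations. In generic families this holds for almost every parameter value. Generically, every KAM-torus is also stable if it has no more actions than angles, and is unstable otherwise.}\\

Fix a smooth Riemannian manifold $M$ of any finite dimension and a $C^\infty$ involution $g$ of $M$. We study {\em reversible} diffeomorphisms, i.e. those which satisfy
$$g\circ f\circ g=f^{-1}.$$
For $r=1,\dots,\infty$ they form a space ${\cal R}^r_g$, with the topology of $C^r$-convergence on compact sets. We write ${\cal R}^r_{g,p}$ for the space of families $f_a$, $a\in{\mathbb R}^p$, of reversible maps which are $C^r$ jointly in the point and the parameter; thus ${\cal R}^r_{g,0}={\cal R}^r_g$. These spaces are separable and completely metrizable. ``Generic'' always refers to a residual subset, i.e. one that contains a countable intersection of open dense sets.

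A periodic orbit is {\em symmetric} if $g$ maps it to itself. We call a symmetric orbit {\em elliptic} if its multipliers are simple, non-real and lie on the unit circle, so that $\dim M=2n$. Such orbits survive small reversible perturbations. Under the usual non-degeneracy conditions, they are surrounded by invariant $n$-dimensional KAM-tori \cite{S}. For $n=1$ this gives Lyapunov stability. For $n\geq2$ the tori do not divide the phase space. Following Arnold \cite{A}, one expects in the symplectic case that orbits typically escape through the resonant zones between the tori; see \cite{D,FPSS} for results in this direction.

The resonant zones of reversible maps, however, need not be conservative. Gonchenko, Lamb, Rios and Turaev \cite{GLRT} showed that in dimension two they generically contain sinks and sources. Gonchenko and Turaev \cite{GT} then found attractors and repellers near generic elliptic points in any dimension. In dimension two they also found that the dissipation strengthens stability, in the following sense.

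An {\em $\varepsilon$-orbit} is a sequence $x_\nu$ with ${\rm dist}(x_{\nu+1},fx_\nu)<\varepsilon$. A compact invariant set is {\em totally stable} (stable under permanently acting perturbations) if, given any neighbourhood of it, all $\varepsilon$-orbits that start in the set stay in this neighbourhood when $\varepsilon$ is small enough. This implies Lyapunov stability. A chain-transitive set which is totally stable for both $f$ and $f^{-1}$ is called a {\em reversible core} \cite{GT}. It is at once an attractor and a repeller in the sense of Conley, Ruelle and Hurley. By Theorem 3 of \cite{GT}, the elliptic orbits of a generic two-dimensional reversible map are reversible cores.

We show that this holds in all dimensions, although KAM-tori no longer confine the orbits. Thus there is no Arnold diffusion away from the elliptic points of a generic reversible map.\\

\noindent{\bf Theorem 1.} {\em For any $\dim M$ and any $r=1,\dots,\infty$, every symmetric elliptic periodic orbit of a generic map in ${\cal R}^r_g$ is a reversible core. In particular, it is Lyapunov stable in both directions of time.}\\

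This is the case $p=0$ of the next theorem, which says that stability is also typical in the sense of Kolmogorov (cf. \cite{B}). KAM-tori are treated in Theorems 3 and 4 below.\\

\noindent{\bf Theorem 2.} {\em Let $p\geq0$ and $r=1,\dots,\infty$. For a generic family in ${\cal R}^r_{g,p}$ and Lebesgue almost every $a\in{\mathbb R}^p$, every symmetric elliptic periodic orbit of $f_a$ is a reversible core.}\\

A small smooth perturbation makes a map integrable, hence stable, near an elliptic point (cf. \cite{D,GLRT}). This alone says nothing about generic maps: one needs a confinement that persists under all further small perturbations. We obtain it by putting a dissipative barrier on each hypersurface where one of the frequencies is a multiple of $1/q$. When the frequencies are used as action variables, the different barriers do not interact, and they cut the phase space into small cells. The $j$-th barrier cannot be continued to where the $j$-th action vanishes, so the cells near the elliptic point leak. Lemma 3 shows that these leaks do not combine into an escape route.

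We first express total stability through open conditions. Call a point $x$ {\em $\delta$-stable} if, for some $\varepsilon>0$, all $\varepsilon$-orbits that start at $x$ lie in a compact subset $S$ of the open $\delta$-neighbourhood of the forward orbit of $x$. This is a $C^0$-open condition on the pair $(f,x)$. Indeed, if $(f',x')$ is close to $(f,x)$, then an $\varepsilon/3$-orbit of $f'$ that starts at $x'$ becomes an $\varepsilon$-orbit of $f$ once its first point is replaced by $x$. Moreover, $S$ is covered by the $\delta$-balls around finitely many iterates of $x$.

Suppose that a point $x$ of a compact minimal set $K$ is $\delta$-stable for all $\delta>0$. An $\varepsilon/2$-orbit that starts in $K$ is, apart from its first point, the tail of an $\varepsilon$-orbit that starts at $x$. Hence $K$ is totally stable. If also $gK=K$, then $K$ is a reversible core.

Next we describe the perturbations that keep reversibility. Let $C$ be a point or an embedded torus such that $C,fC,\dots,f^{m-1}C$ are disjoint, $f^mC=C$, and $gC=f^{m'}C$ with $0\leq m'<m$. Put
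$$T=f^m,\qquad s=gf^{m'}.$$
Then $s$ is an involution, $sC=C$ and $sTs=T^{-1}$. If $s$ is $C^1$-close to an affine involution $s_0$ in some coordinates near $C$, then $\frac12(id+s_0s)$ conjugates $s$ to $s_0$. This change of coordinates depends continuously on $f$, and we use it to keep $s$ affine. Suppose that $sUs=U^{-1}$ and that $T$ is $C^1$-close to $U^2$ near $C$. Define a diffeomorphism $\Psi$ near $C$ by
\begin{equation}\label{psi}
\Psi^{-1}=\textstyle\frac12\left(U^{-1}+sU^{-1}Ts\right).
\end{equation}
Since $(Ts)^2=id$, we have $\Psi^{-1}Ts=s\Psi^{-1}$, that is,
\begin{equation}\label{rep}
T=\Psi s\Psi^{-1}s.
\end{equation}
If $T-U^2$ vanishes on $C$ to some order, then so does $\Psi-U$. The advantage of (\ref{rep}) is that $\Psi$ can be perturbed freely.\\

\noindent{\bf Lemma 1.} {\em Let (\ref{rep}) hold, and let $\Psi'$ be a $C^r$-small perturbation of $\Psi$ supported in a fixed, sufficiently small neighbourhood of $C$. Then there is a reversible map $f'$, $C^r$-close to $f$, which has near $C$ the same $s$ and the return map $\Psi's\Psi'^{-1}s$. The same holds for families.}\\

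{\em Proof.} Extend $\psi=\Psi'\Psi^{-1}$ by the identity and put $f'=\psi fg\psi^{-1}g$. Then $f'g$ is an involution, so $f'$ is reversible. The map $g\psi^{-1}g$ is supported near $f^{m'}C$. Therefore $f'^{m'}=f^{m'}$ near $C$, and
$$f'^m=\psi f^{m-m'}g\psi^{-1}gf^{m'}=\psi\, Ts\,\psi^{-1}s=\Psi's\Psi'^{-1}s.\qquad\Box$$

In particular, if $s\Phi s=\Phi^{-1}$, then $\Psi'=\Phi\Psi$ gives the return map $\Phi T\Phi$.

Our barrier is a version of the degenerate resonance of \cite{GLRT}. The idea that dissipative resonant zones stop $\varepsilon$-orbits comes from \cite{GT}. On the cylinder ${\mathbb T}\times{\mathbb R}$, where ${\mathbb T}={\mathbb R}/{\mathbb Z}$, let $\phi_t$ be the flow of
\begin{equation}\label{model}
\dot x=\cos2\pi x,\qquad \dot u=-\sin2\pi u\,\sin2\pi x.
\end{equation}
It is reversible with respect to $x\mapsto-x$. Put $G_t=\phi_t\circ F\circ\phi_t$, where $F(x,u)=(x+u,u)$.\\

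\noindent{\bf Lemma 2.} {\em For every $t>0$ there is $\varepsilon>0$ such that $|u_\nu-u_0|<3$ along every $\varepsilon$-orbit $(x_\nu,u_\nu)$ of $G_t$.}\\

{\em Proof.} The circle $\Gamma=\{u=0\}$ and its two sides are invariant, and $G_t=\phi_{2t}$ on $\Gamma$. At the fixed points $x=1/4$ and $x=3/4$ of $\Gamma$, the derivative of $G_t$ is triangular, with the double eigenvalue $e^{-4\pi t}$ and $e^{4\pi t}$ respectively. So these points are a sink and a source, and all of $\Gamma$ except the source lies in the basin of the sink.

Take a small open disc $D$ around the source with $\overline D\subset G_tD$. For small $\varepsilon$, an $\varepsilon$-orbit that starts outside $D$ never enters $D$. The set $\Gamma\setminus D$ is compact and lies in the basin of the sink. Hence it has a neighbourhood $V$ such that, for small $\varepsilon$, the $\varepsilon$-orbits that start in $V$ stay in $|u|<1/2$ forever.

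Consider an $\varepsilon$-orbit that starts in $u\leq-1$. Its first point with $u\geq0$, if there is one, is $\varepsilon$-close to $\Gamma$ and lies outside $D$, so it lies in $V$. Thus the orbit never reaches $u\geq1/2$. Similarly, an $\varepsilon$-orbit that starts in $u\geq1$ never reaches $u\leq-1/2$. It remains to note that $G_t$ commutes with the shift $u\mapsto u+1$. $\;\;\Box$\\

Now let $\Omega(I,a)\in{\mathbb R}^n$ be a smooth function of $I\in{\mathbb R}^n$ and $a$. Let $P$ be a compact set of parameters, and let $Q=\{I:\ |I|<\rho,\ I_j\geq0\mbox{ for all }j\}$. Call a finite sequence $I^0,I^1,\dots$ in $Q$ {\em $(\eta,a)$-admissible} if $|I^{\nu+1}-I^\nu|\leq\eta$ and, for each $j$,
$$I_j^\nu\geq2\eta\ \mbox{ for all }\ \nu_0\leq\nu\leq\nu_1\quad\Longrightarrow\quad|\Omega_j(I^{\nu_1},a)-\Omega_j(I^{\nu_0},a)|\leq\eta.$$
So the $j$-th frequency can drift only while the $j$-th action is small. The condition gets stronger as $\eta$ decreases.\\

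\noindent{\bf Lemma 3.} {\em Suppose that no principal minor of $\partial\Omega/\partial I$ vanishes on $Q\times P$. Then for every $\delta>0$ there is $\eta>0$ such that, for all $a\in P$, the $(\eta,a)$-admissible sequences that start at $0$ stay in $|I|<\delta$.}\\

{\em Proof.} Fix $a^*\in P$. We prove the following for each $x\in Q$: for every $\delta>0$ there is $\eta>0$ such that, for $|a-a^*|<\eta$, the $(\eta,a)$-admissible sequences that start $\eta$-close to $x$ stay $\delta$-close to $x$. As $P$ is compact, the case $x=0$ gives the lemma.

Let $Z=\{j:x_j=0\}$, and let $A$ be the set of the other indices. We use induction on the size of $Z$. The minor with indices in $A$ is non-zero, so
$$\xi=(\Omega_j(I,a^*)-\Omega_j(x,a^*))_{j\in A},\qquad \zeta=(I_j)_{j\in Z}$$
are coordinates near $x$. We measure distances by the maximum norm in them. We may take $\delta$ so small that the box $|\xi|,|\zeta|\leq2\delta$ lies in $|I|<\rho$ and the $I_j$, $j\in A$, are bounded away from zero in it. As long as the sequence stays in this box, admissibility gives $\xi=O(\eta)$. If $Z$ is empty, we are done.

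Otherwise, before it can move to the distance $\delta$ from $x$, the sequence must reach $|\zeta|\geq\delta/2$. At the first such moment it is $O(\eta)$-close to the compact set
$$\Sigma=\{\xi=0,\ |\zeta|=\delta/2,\ \zeta_j\geq0\}.$$
The points of $\Sigma$ have fewer zero coordinates than $x$. By the induction hypothesis and compactness, for small $\eta$ the rest of the sequence stays $\delta/4$-close to $\Sigma$, hence $\delta$-close to $x$. $\;\;\Box$\\

{\em Proof of Theorems 1 and 2.} Take a family $f^0$, a parameter value $a^0$ and a symmetric elliptic periodic point of $f^0_{a^0}$. This point has a unique continuation $O(f,a)$, again symmetric and elliptic, for $f$ in a small open neighbourhood $\cal U$ of $f^0$ and $a$ near the closure of a small open ball $V\ni a^0$. By separability, countably many such continuations contain all elliptic points of all families.

For $0<\delta<1$, let ${\cal X}_\delta$ consist of those $f\in\cal U$ for which the open set
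$$\{a\in V:\ O(f,a)\mbox{ is $\delta$-stable}\}$$
has measure greater than $(1-\delta)|V|$. (For $p=0$, $V$ is one point of measure $1$.) The set ${\cal X}_\delta$ is open, because this inequality already holds for a compact subset of parameters. We prove that ${\cal X}_\delta$ is dense in $\cal U$. Removing the countably many nowhere dense sets ${\cal U}\setminus{\cal X}_\delta$, $\delta=1/2,1/3,\dots$, then leaves the required residual set.

Let $f\in\cal U$. Put $N=r$ if $r$ is finite, and take $N$ arbitrarily large otherwise. We make finitely many perturbations of $\Psi$, each arbitrarily small in $C^N$. Each is cut off outside a neighbourhood of $O$ and of the parameter set in question, and is realized by Lemma 1.

{\em Step 1: an integrable map with a non-degenerate twist.} Take coordinates in which $O=0$ and $s$ is linear. Define $\Psi$ by (\ref{psi}), with $U$ a linear reversible square root of $DT(0)$ at $(f^0,a^0)$. Approximating $\Psi$ by a $C^\infty$ family that fixes $0$, we may assume that $T$ is $C^\infty$ in these coordinates. After a linear change, $s$ is the complex conjugation of $z\in{\mathbb C}^n$, and $DT(0)$ is $z_j\mapsto e^{2\pi i\omega_j(a)}z_j$.

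Replace $T$ near $0$ by $\Phi T\Phi$, where $\Phi$ is a small rotation of each $z_j$. This adds an arbitrary small constant vector to $\omega(a)$. By Fubini's theorem, we can choose this vector so that $k\cdot\omega(a)\notin\mathbb Z$ for all non-zero $k\in{\mathbb Z}^n$ and almost all $a$. Choose finitely many disjoint closed cubes in $V$, of total measure greater than $(1-\delta)|V|$, on which $k\cdot\omega(a)\notin\mathbb Z$ for $0<\sum|k_j|\leq N+1$.

Near each cube we use the reversible Birkhoff normal form \cite{S}. A polynomial change of variables, which commutes with $s$ and is smooth in $a$, gives
$$T=U^2+O(|z|^{N+1}),\qquad U:z_j\mapsto e^{\pi i\Omega_j(I,a)}z_j,$$
where $z_j=\sqrt{I_j}\,e^{2\pi i\theta_j}$ and the $\Omega_j$ are real polynomials in $I$. By (\ref{psi}), we may take $\Psi=U+O(|z|^{N+1})$. Cutting off the remainder in a small ball is a $C^N$-small perturbation, after which $T=U^2$ near $0$.

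Next, replace $\Omega$ by $\Omega+\lambda I$ near $0$, with $\lambda$ small and real. The principal minors of $\partial\Omega/\partial I$ at $I=0$ become monic polynomials in $\lambda$. So, for a suitable $\lambda$, they are non-zero for almost all $a$. We obtain a compact set $P\subset V$ of measure greater than $(1-\delta)|V|$, and a number $\rho>0$, with the following property. For $a$ near $P$ and $|I|\leq3\rho$, the map $T$ is
$$(\theta,I)\mapsto(\theta+\Omega(I,a),I),$$
and no principal minor of $\partial\Omega/\partial I$ vanishes.

{\em Step 2: the barriers.} Fix $\delta'\in(0,\rho/2)$. Take $\eta<\delta'$ given by Lemma 3 for $\delta'$, and an integer $q\geq3/\eta$.

Let $A\subset\{1,\dots,n\}$. Where $z_j\neq0$ for all $j\in A$, the functions $\theta_j,\Omega_j$ $(j\in A)$ and $z_j$ $(j\notin A)$ are local coordinates. Define a vector field $X_A$ on this set by $\dot z_j=0$ for $j\notin A$, and by
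\begin{equation}\label{field}
\dot\theta_j=q^{-1}\cos2\pi q\theta_j,\qquad
\dot\Omega_j=-q^{-1}\sin2\pi q\Omega_j\,\sin2\pi q\theta_j
\end{equation}
for $j\in A$. Take a smooth function $\chi$ equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,\infty)$, and put
$$X=\sum_A\beta_AX_A,\qquad \beta_A=\prod_{j\in A}\chi(I_j)\prod_{j\notin A}(1-\chi(I_j)).$$
The field $X$ is smooth and reversible on $|I|\leq3\rho$, and it vanishes near $0$. We have $\sum\beta_A=1$, and at a point with $I_j\geq\eta$ only the sets $A\ni j$ contribute. Therefore, {\em wherever $I_j\geq\eta$, the pair $(\theta_j,\Omega_j)$ obeys exactly the equations (\ref{field}), whatever the other variables are.}

Multiply $X$ by a cut-off function of $(I,a)$ equal to $1$ for $|I|\leq2\rho$, $a\in P$. Let $\Phi_t$ be the resulting flow, and replace $T$ by $T'=\Phi_tT\Phi_t$. Since $\eta$ and $q$ are already fixed, this perturbation is arbitrarily small for small $t>0$. We also take $t$ so small that the flow moves $I$ by less than $\eta/4$ in time $t$. Then, for $a\in P$, the projection $\pi_j=(q\theta_j,q\Omega_j)$ to the cylinder satisfies
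$$\pi_j\circ T'=G_t\circ\pi_j\qquad\mbox{on }\ \{|I|\leq\rho,\ I_j\geq2\eta\}.$$
By Lemma 2 and the inequality $3/q\leq\eta$, for small $\varepsilon$ the actions along any $\varepsilon$-orbit of $T'$ in $|I|<\rho$ form an $(\eta,a)$-admissible sequence. By Lemma 3 and induction on the length of the orbit, the $\varepsilon$-orbits that start at $0$ stay in $|I|<\delta'$ forever.

Near the periodic orbit, every $m$-th point of an $\varepsilon$-orbit of the perturbed map gives an $O(\varepsilon)$-orbit of $T'$. So, if $\delta'$ was chosen small enough, $O$ is $\delta$-stable for all $a\in P$. The perturbed family lies in ${\cal X}_\delta$. $\;\;\Box$\\

We now turn to invariant tori. Here stability concerns a set of positive volume, and in a generic family it holds for all parameter values. Denote
$${\cal D}(\gamma,\tau)=\{\omega\in{\mathbb R}^n:\ {\rm dist}(k\cdot\omega,{\mathbb Z})\geq\gamma|k|^{-\tau}\ \mbox{ for all non-zero }k\in{\mathbb Z}^n\}.$$
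Let $f\in{\cal R}^\infty_g$, and let $C$ be an $n$-dimensional torus as in Lemma 1, with $\dim M=n+d$ and $n,d\geq1$. We call $C$ a {\em KAM-torus with $n$ angles and $d$ actions} if there are $C^\infty$-coordinates $(\theta,y)\in{\mathbb T}^n\times{\mathbb R}^d$ near $C$ with these properties:
\begin{itemize}
\item $C=\{y=0\}$ and $s(\theta,y)=(-\theta,y)$;
\item $T(\theta,y)=(\theta+\omega+By,\,y)+O(|y|^2)$, where the matrix $B$ has rank $\min(n,d)$;
\item $\omega\in{\cal D}(\gamma,\tau)$ for some $\gamma,\tau>0$.
\end{itemize}
The tori that surround an elliptic point have $d=n$.\\

\noindent{\bf Theorem 3.} {\em Let $p\geq0$. For a generic family in ${\cal R}^\infty_{g,p}$, the following holds for every $a\in{\mathbb R}^p$ and every KAM-torus $C$ of $f_a$.\\
1. If $d\leq n$, the orbit of $C$ is a reversible core; in particular, it is Lyapunov stable. If $d=n$, each point of $C$ is also a limit of sinks and of sources.\\
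2. If $d>n$, the orbit of $C$ is Lyapunov unstable.}\\

For $n=d=1$ and $p=0$, the accumulation by sinks and sources is Theorem 4 of \cite{GLRT}. For near-integrable maps, Theorem 3 shows that most of the phase space consists of sets which are simultaneously attractors and repellers.\\

\noindent{\bf Theorem 4.} {\em Let $M={\mathbb T}^n\times{\mathbb R}^n$, $g(\theta,y)=(-\theta,y)$ and $f^0(\theta,y)=(\theta+\Omega_0(y),y)$, where $\Omega_0$ is $C^\infty$ and $\det D\Omega_0\neq0$ on a closed ball $Y$. For every $\delta>0$, the reversible cores of a generic map in a sufficiently small neighbourhood of $f^0$ in ${\cal R}^\infty_g$ fill ${\mathbb T}^n\times Y$ up to a set of volume less than $\delta$.}\\

Since there are uncountably many tori, we need a normal form that is valid near all of them at once. Lemma 4 is a version of P\"oschel's integrability on Cantor sets \cite{P}; see also \cite{BHS,EFK}. We include a proof, as we need it for $C^\infty$ reversible maps with no twist condition. From now on
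$$s(\theta,y)=(-\theta,y),\qquad U_\Omega(\theta,y)=(\theta+\Omega(y)/2,\,y).$$

\noindent{\bf Lemma 4.} {\em Let ${\cal D}={\cal D}(\gamma,\tau)$ be non-empty. There is an integer $l_0=l_0(n,\tau)$ with the following property. Let $\Omega_0:{\mathbb R}^d\to{\mathbb R}^n$ be smooth, with all derivatives bounded. If $\sigma>0$ is small enough, then for every smooth, compactly supported $w_0$ with $\|w_0\|_{C^{l_0}}\leq\sigma$ we have
$$U_{\Omega_0}+w_0=H\circ(U_\Omega+R)\circ E.$$
Here $\Omega$ and $R$ are smooth, and $H,E$ are smooth diffeomorphisms that commute with $s$. The $C^1$-norms of $H-id$, $E-id$ and $\Omega-\Omega_0$ are at most $\sqrt\sigma$. With $\Delta(y)={\rm dist}(\Omega(y),{\cal D})$,
\begin{equation}\label{flat}
|R|\leq\Delta^3,\qquad |D^lR|\leq C_{l,N}\Delta^N\quad\mbox{for all }l,N,
\end{equation}
where $C_{l,N}$ may depend on $w_0$. If one of the $y$-components of $w_0$ is zero, then $H$ and $E$ preserve the corresponding coordinate.}\\

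{\em Proof.} Write $v=(v',v'')$ for the $\theta$- and $y$-components of a vector function, and $[v']$ for the mean over $\theta$. The map $id+h$ commutes with $s$ when $h'$ is odd and $h''$ is even in $\theta$. The linearized problem is to find $h,e$ with these parities such that
$$h\circ U_\Omega+DU_\Omega\, e+([v'],0)=v,$$
that is,
\begin{equation}\label{lin}
\begin{array}{l}
h''(\theta+\Omega/2)+e''(\theta)=v'',\\[2pt]
h'(\theta+\Omega/2)+e'(\theta)=v'-[v']-\frac12D\Omega\,e''.
\end{array}
\end{equation}
The equation $h(\theta+\Omega/2)+e(\theta)=u$ is solved in Fourier coefficients by
$$h_0=u_0,\qquad h_k=\frac{u_k\mp u_{-k}}{2i\sin\pi k\cdot\Omega}\ \ (k\neq0),\qquad e=u-h(\theta+\Omega/2).$$
The upper sign gives even $h,e$ with $[e]=0$. The lower sign gives odd $h,e$, provided $[u]=0$. So the two equations (\ref{lin}) can be solved in turn.

{\em The iteration.} Put $\Lambda_{\nu+1}=\Lambda_\nu^{3/2}$ and $\mu_\nu=\Lambda_\nu^{-\tau-2}$, with $\Lambda_0$ large. Take a function $\chi_\nu$ equal to $1$ on the $\mu_\nu$-neighbourhood of $\cal D$ and to $0$ outside the $3\mu_\nu$-neighbourhood, with $D^l\chi_\nu=O(\mu_\nu^{-l})$. Given $\Omega_\nu$ and $w_\nu$, let $v=\chi_\nu(\Omega_\nu(y))w_\nu$. Let $h_\nu,e_\nu$ solve (\ref{lin}) with $\Omega=\Omega_\nu$ and with $v$ truncated to the harmonics $|k|\leq\Lambda_\nu$. Define $\Omega_{\nu+1}$ and $w_{\nu+1}$ by
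$$\Omega_{\nu+1}=\Omega_\nu+2S_\nu[v'],\qquad
U_{\Omega_\nu}+v=(id+h_\nu)\circ(U_{\Omega_{\nu+1}}+w_{\nu+1})\circ(id+e_\nu),$$
where $S_\nu$ is a standard smoothing operator in $y$ at the scale $\mu_\nu/\Lambda_\nu$. Zero $y$-components stay zero in this process.

At step $\nu$, let $\|\cdot\|_l$ be the $C^l$-norm with respect to the variables $(\theta,y/\mu_\nu)$. These norms do not increase with $\nu$. Put $A_{\nu,l}=1+\|w_\nu\|_l+\|D\Omega_\nu\|_l$, where $D=\partial/\partial y$. There is an integer $c\geq\tau+2$, depending only on $n$ and $\tau$, with the following property. As long as $\|D\Omega_\nu\|_1\leq\|D\Omega_0\|_{C^1}+1$ and $\|w_\nu\|_1\leq\Lambda_\nu^{-2c}$, we have for all $l$
\begin{eqnarray}
&&\|h_\nu\|_l+\|e_\nu\|_l+\mu_\nu^{-1}\|\Omega_{\nu+1}-\Omega_\nu\|_{l+1}\nonumber\\
&&\qquad\qquad\leq C_l\Lambda_\nu^c(\|w_\nu\|_l+A_{\nu,l}\|w_\nu\|_0),\label{e1}\\
&&A_{\nu+1,l}\leq C_l\Lambda_\nu^cA_{\nu,l},\label{e2}\\
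&&\|w_{\nu+1}\|_0\leq C_l\Lambda_\nu^c(\|w_\nu\|_1^2+\Lambda_\nu^{-l}A_{\nu,l}).\label{e3}
\end{eqnarray}

These follow from the tame estimates for products, compositions, inverses and smoothing \cite[Appendix A]{H}. Indeed, for $\omega$ in the $4\mu_\nu$-neighbourhood of $\cal D$ and $0<|k|\leq\Lambda_\nu$, we have $|\sin\pi k\cdot\omega|\geq\gamma\Lambda_\nu^{-\tau}$. Hence $\chi_\nu$, $e^{\pi ik\cdot\omega}$ and $\Lambda_\nu^{-\tau}/\sin\pi k\cdot\omega$ have uniformly bounded derivatives of each order there, as functions of $\omega/\mu_\nu$. The derivative of $\Omega_\nu/\mu_\nu$ with respect to $y/\mu_\nu$ is $D\Omega_\nu$. So, after the substitution $\omega=\Omega_\nu(y)$, these three functions have norms $\|\cdot\|_l\leq C_lA_{\nu,l}$. Each harmonic of $v$ has norm at most $\|v\|_l$, and $O(\Lambda_\nu^n)$ harmonics are used. This gives (\ref{e1}); the extra derivative of $\Omega_{\nu+1}-\Omega_\nu$ is provided by $S_\nu$.

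In the rescaled variables, $id+h_\nu$ and $id+e_\nu$ are $C^1$-close to the identity, and $U_{\Omega_\nu}+v$ has bounded first derivatives. The estimates for compositions and inverses therefore give (\ref{e2}). Finally, by (\ref{lin}), $w_{\nu+1}\circ(id+e_\nu)$ is the sum of the discarded harmonics of $v$, the term $([v']-S_\nu[v'],0)$, and a quadratic Taylor remainder. This gives (\ref{e3}).

{\em Convergence.} Put $l_0=40c$ and $\sigma=\Lambda_0^{-20c}$. By (\ref{e2}), $A_{\nu,l}\leq A_{0,l}C_l^\nu\Lambda_\nu^{2c}$. So $A_{\nu,l}=O(\Lambda_\nu^{3c})$ for each $l$, and $A_{\nu,l_0}\leq\Lambda_\nu^{3c}$ if $\Lambda_0$ is large. Suppose that $\|w_\nu\|_0\leq\Lambda_\nu^{-b}$ with $b\geq20c$, and take $l\geq2b$. If $\Lambda_\nu$ is large, interpolation gives $\|w_\nu\|_1\leq\Lambda_\nu^{1-b}$, and then (\ref{e3}) gives
\begin{equation}\label{boot}
\|w_{\nu+1}\|_0\leq C\Lambda_\nu^{4c-2b}\leq\Lambda_{\nu+1}^{-1.1b}.
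\end{equation}
With $b=20c$ and $l=l_0$, this shows by induction that $\|w_\nu\|_0\leq\Lambda_\nu^{-20c}$ for all $\nu$. By (\ref{e1}), the conditions imposed before (\ref{e1}) are preserved, and the usual $C^1$-norms of $h_\nu$, $e_\nu$ and $\Omega_{\nu+1}-\Omega_\nu$ are at most $\Lambda_\nu^{-17c}$.

Applying (\ref{boot}) repeatedly for large $\nu$, we get $\|w_\nu\|_0=O(\Lambda_\nu^{-N})$ for every $N$. By interpolation and (\ref{e1}), the functions $w_\nu,h_\nu,e_\nu$ and $\Omega_{\nu+1}-\Omega_\nu$ are then $O(\Lambda_\nu^{-N})$ in every usual $C^l$-norm. Hence $\Omega_\nu$ and the maps
$$H_\nu=(id+h_0)\circ\dots\circ(id+h_{\nu-1}),\qquad E_\nu=(id+e_{\nu-1})\circ\dots\circ(id+e_0)$$
converge in $C^\infty$ to limits $\Omega,H,E$ with the required $C^1$-bounds. This defines $R$.

To prove (\ref{flat}), take a point $x=(\theta,y)$, and let $\nu$ be the first index with $\Delta(y)>\mu_\nu/2$. For $j<\nu$, the point $E_jE^{-1}x$ is $O(\Lambda_j^{-17c})$-close to $x$, and $\Omega_j-\Omega=O(\Lambda_j^{-17c})$. So the $j$-th cut-off equals $1$ near this point. It follows that, near $x$,
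$$U_\Omega+R=H^{-1}H_\nu\circ(U_{\Omega_\nu}+w_\nu)\circ E_\nu E^{-1}.$$
Thus $|R(x)|\leq C\Lambda_\nu^{-17c}\leq(\mu_\nu/2)^3$, and $D^lR(x)=O(\mu_\nu^N)$ for all $l,N$. If $\Delta(y)=0$, the same holds for every $\nu$. $\;\;\Box$\\

{\em Proof of Theorem 3.} We make the map integrable near all tori of a Diophantine class, for a whole ball of parameters at once, and then insert the barriers. For a single invariant circle, such a simultaneous perturbation of a family was used by Asaoka \cite{As}.

{\em Step 1: localization.} Let $C_0$ be a KAM-torus of $f^0_{a^0}$ with frequency $\omega^0\in{\cal D}={\cal D}(\gamma,\tau)$. By (\ref{psi}), its return map has the form (\ref{rep}) with $\Psi=U_{\omega^0+By}+O(|y|^2)$. Note that if $H$ and $E$ commute with $s$, then replacing $\Psi$ by $H^{-1}\Psi E^{-1}$ replaces $T$ by $H^{-1}TH$.

Suppose that $\Psi=U_\Omega+v+O(|y|^{l+1})$, with $v$ homogeneous of degree $l\geq2$ in $y$. Solve (\ref{lin}) with $\Omega$ and $D\Omega$ frozen at $y=0$. The solution is smooth because $\omega^0$ is Diophantine, and
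$$(id+h)^{-1}\circ\Psi\circ(id+e)^{-1}=U_{\Omega+2[v']}+O(|y|^{l+1}).$$
Repeating this, we find coordinates in which
$$T=U_{\Omega_0}^2+O(|y|^{l_0+5}),\qquad \Omega_0=\omega^0+By+O(|y|^2).$$
Extend $\Omega_0$ to ${\mathbb R}^d$ with bounded derivatives. For $(f,a)$ close to $(f^0,a^0)$, adjust the coordinates to keep $s$ affine, and define $\Psi$ by (\ref{psi}) with $U=U_{\Omega_0}$. We call these the {\em base coordinates}. They and $\Psi$ depend continuously on $f$.

Fix a small $\kappa>0$. Constants in $O(\cdot)$ in Steps 1 and 2 will not depend on $\kappa$ or $f$. Write the parameter as $a^0+\kappa'a$ with $\kappa'$ very small, and use $a$ as the new parameter. Multiply $\Psi-U_{\Omega_0}$ by a fixed cut-off function of $(y/\kappa,a/\kappa)$, equal to $1$ for $|y|,|a|\leq10\kappa$. If $\kappa'$ and the open neighbourhood $\cal U$ of $f^0$ are small enough, the result has $C^{l_0}$-norm $O(\kappa^5)$ for all $f\in\cal U$.

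Apply Lemma 4 with $\sigma=\kappa^4$, treating $a$ as additional $y$-variables. For each $f\in\cal U$ we obtain {\em normal coordinates}, $\kappa^2$-close to the base ones, in which (\ref{rep}) holds for $|y|,|a|\leq9\kappa$ with
$$\Psi=U_\Omega+R,\qquad \partial\Omega/\partial y=B+O(\kappa),\qquad\Delta=O(\kappa).$$
We usually omit $a$ from the notation. We lift $\theta$ to ${\mathbb R}^n$ so that $T$ shifts it by approximately $\omega^0$.

Let $Z(f)$ be the set of pairs $(a,x)$, $|a|\leq\kappa$, such that the $T$-orbit $(\theta_\nu,y_\nu)$ of $x$ satisfies, in the base coordinates,
\begin{equation}\label{zset}
|y_\nu|\leq\kappa,\qquad|\theta_\nu-\theta_0-\nu\omega|\leq1\qquad\mbox{for all }\nu\geq0,
\end{equation}
with some $\omega\in\cal D$. This set is compact and depends upper semicontinuously on $f$. It contains each KAM-torus whose frequency is in $\cal D$, whose $m,m'$ are those of $C_0$, and whose parametrization by $\theta$ is $C^0$-close enough to that of $C_0$. It suffices to consider rational $\gamma,\tau$. So, by separability, countably many of the above constructions cover all KAM-tori of all families.

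{\em Step 2: the set $Z$ consists of tori.} We claim the following for any $\rho\in[0,\kappa]$. Let $f'\in\cal U$ be obtained from $f$ by Lemma 1. Suppose that, in the normal coordinates of $f$,
\begin{equation}\label{cub}
\Psi'=U_\Omega+R',\qquad|R'|\leq2\max(\Delta,\rho)^3.
\end{equation}
Then $\Delta\leq\rho$ on $Z(f')$.

Indeed, $\Delta$ is small and Lipschitz. So (\ref{rep}) and (\ref{cub}) show that the return map is $(\theta+\Omega(y),y)+O(\max(\Delta,\rho)^3)$. Suppose that $\Delta_0=\Delta(y_0)>\rho$ at a point of $Z(f')$. By induction, for $\nu\leq\nu_*=\lceil4/\Delta_0\rceil$ we have
$$y_\nu-y_0=O(\nu\Delta_0^3),\qquad\theta_\nu-\theta_0-\nu\Omega(y_0)=O(\nu^2\Delta_0^3).$$
Together with (\ref{zset}), this gives $\nu_*|\Omega(y_0)-\omega|\leq1+O(\kappa)$ for some $\omega\in\cal D$. But the left-hand side is at least $4$, which proves the claim.

Take $\rho=0$ and $f'=f$. By the claim and (\ref{flat}), for every $f\in\cal U$ each point of $Z(f)$ lies on a torus $\{y=const\}$, in the normal coordinates, on which $T$ is a minimal rotation.

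{\em Step 3: the barriers.} Let ${\cal X}_\delta$ consist of those $f\in\cal U$ for which every $(a,x)\in Z(f)$ has the following properties:
\begin{itemize}
\item if $d\leq n$, then $x$ is $\delta$-stable;
\item if $d=n$, there are also a hyperbolic sink and a hyperbolic source at a distance less than $\delta$ from $x$;
\item if $d>n$, some point at a distance less than $\delta$ from $x$ has a $T$-orbit that leaves $|y|\leq3\kappa$ in the base coordinates.
\end{itemize}
These properties are open in $(f,a,x)$. By the semicontinuity of $Z$, the set ${\cal X}_\delta$ is open. For $f$ in all the ${\cal X}_\delta$, $\delta=1/2,1/3,\dots$, the tori in $Z(f)$ satisfy the conclusions of the theorem. It remains to prove that ${\cal X}_\delta$ is dense in $\cal U$.

Take $f\in\cal U$ and work in its normal coordinates. Let $\chi_*(y,a)$ be a cut-off function equal to $1$ for $|y|\leq6\kappa$, $|a|\leq\kappa$, and supported in $|y|\leq7\kappa$, $|a|\leq2\kappa$. Let $\chi_\rho$ be a cut-off function equal to $1$ on the $3\rho$-neighbourhood of $\cal D$ and supported in the $5\rho$-neighbourhood, with $D^l\chi_\rho=O(\rho^{-l})$. By (\ref{flat}), $\chi_*\chi_\rho(\Omega)R\to0$ in $C^\infty$ as $\rho\to0$. Fix a small $\rho$, and then an integer $q\gg\max(1/\rho,1/\delta)$.

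Let $n'=\min(n,d)$. Renumber the angles so that the first $n'$ rows of $B$ are independent. If $d\leq n$, then $\Omega_1,\dots,\Omega_d$ can replace $y$ as coordinates. If $d>n$, we complete $\Omega_1,\dots,\Omega_n$ to coordinates by linear functions $J_1,\dots,J_{d-n}$ of $y$. Define a reversible vector field $X$ by (\ref{field}) for $j\leq n'$ and, if $d>n$, by
$$\dot J_1=\sin2\pi q\theta_1;$$
all its other components are zero. Let $\Phi_t$ be the flow of $\chi_*X$. For small $t>0$ put
$$\Psi'=\Phi_t\circ\bigl(U_\Omega+(1-\chi_*\chi_\rho(\Omega))R\bigr).$$
Lemma 1 gives a family $f'\in\cal U$, as close to $f$ as we wish, which satisfies (\ref{cub}). By Step 2, each $(a,x)\in Z(f')$ has $\Delta\leq\rho$, and it also has $|y|\leq2\kappa$. On the larger set
$$W=\{\Delta\leq2\rho,\ |y|\leq5\kappa\}$$
the return map is $T'=\Phi_tU_\Omega^2\Phi_t$. It acts there by $G_t$ on each pair $(q\theta_j,q\Omega_j)$, $j\leq n'$.

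Let $d\leq n$. By Lemma 2, for small $\varepsilon$, the variable $y$ changes by only $O(1/q)$ along an $\varepsilon$-orbit in $W$. So the $\varepsilon$-orbits that start at $x$ never leave $W$, and they stay in the set $|y-y(x)|=O(1/q)$. By Step 2 applied to $f'$, the closure of the forward $T'$-orbit of $x$ is a torus homotopic to $C_0$ in the chart. It therefore projects onto the whole of ${\mathbb T}^n$. Thus all these $\varepsilon$-orbits stay $O(1/q)$-close to the orbit of $x$, and $x$ is $\delta$-stable.

If $d=n$, consider the points of $W$ with $q\Omega_j\in\mathbb Z$ and $q\theta_j\equiv1/4\pmod1$ for all $j$. They are periodic for $T'$ and, by the proof of Lemma 2, they are hyperbolic sinks. Replacing $1/4$ by $3/4$ gives sources. Points of both kinds lie $O(1/q)$-close to $x$.

Finally, let $d>n$. Take a point $O(1/q)$-close to $x$ with $q\Omega_j\in\mathbb Z$ and $q\theta_j\equiv1/4\pmod1$ for all $j$. While its orbit stays in $|y|\leq5\kappa$, the values of $\Omega$ and of $q\theta\bmod1$ do not change, so the orbit stays in $W$. Meanwhile $J_1$ grows by $2t$ at each iteration. Hence the orbit leaves $|y|\leq5\kappa$.

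In all cases $f'\in{\cal X}_\delta$. $\;\;\Box$\\

{\em Proof of Theorem 4.} Fix $\tau>n$. Take $\gamma$ so small that the set $\{y\in Y:\Omega(y)\notin{\cal D}(\gamma,\tau)\}$ has volume less than $\delta/2$ for all $\Omega$ that are $C^1$-close to $\Omega_0$. For $f$ close to $f^0$, define $\Psi$ by (\ref{psi}) with $U=U_{\Omega_0}$. Cut off $\Omega_0$ and $\Psi-U_{\Omega_0}$ outside a neighbourhood of $Y$, and apply Lemma 4. By (\ref{flat}), the sets $H({\mathbb T}^n\times\{y\})$ with $y\in Y$ and $\Delta(y)=0$ are KAM-tori of $f$. As $H$ is $C^1$-close to the identity, they fill ${\mathbb T}^n\times Y$ up to a set of volume less than $\delta$. For generic $f$, they are all reversible cores by Theorem 3. $\;\;\Box$\\

The real-analytic case remains open. The barriers themselves do exist in the analytic class. Let a map of ${\mathbb T}^n\times{\mathbb R}^n$ be given by $\Phi_tf^0\Phi_t$, where $f^0(\theta,y)=(\theta+y,y)$ and $\Phi_t$ is the flow of (\ref{field}) with $\Omega=y$. This map is analytic and reversible, and it tends to $f^0$ as $t\to0$. By Lemma 2, along every orbit of this map, and of any map uniformly close enough to it, each action changes by less than $3/q$ for all time. However, our density arguments begin by making an arbitrary map exactly integrable on an open set, and this uses cut-off functions. The same obstacle lies behind the analytic conjecture at the end of \cite{GLRT}. We do not know whether the elliptic points of generic real-analytic reversible maps are stable when $\dim M\geq4$.

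\end{document}
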